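\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dalg}{\delta^{\natural,\mathrm{alg}}}
\newcommand{\dan}{\delta^{\natural,\mathrm{an}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Abel's theorem and the generalized cuspidal $1$-motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lecouturier's comparison between the algebraic and
analytic lifts of cuspidal divisors to the generalized Jacobian of a modular
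curve. The proof takes the trace of a differential along a map to $\mathbf{P}^1$.
It applies to every finite index subgroup of $\SL_2(\ZZ)$, and it shows that the
two lifts differ by an explicit family of signs. This sharpens the original
theorem, corrects one of its assertions in odd level, and settles the sign left
open for $X_0(p)$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection*{Overview}
Let $\Gamma\subset\SL_2(\ZZ)$ be a subgroup of finite index. Write $X$ for its
compact modular curve, $\mathcal{C}$ for the set of cusps, $e_c$ for the width of
a cusp $c$, and $Y=X-\mathcal{C}$. Let $J^{\#}$ be the generalized Jacobian of $X$
with modulus the sum of the cusps. A degree zero divisor on $Y$ has a class in
$J^{\#}$, which Abel's theorem describes by integrals of weight $2$ modular forms.

For a divisor supported on $\mathcal{C}$, the class is undefined and the integrals
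may diverge. One can define a class by choosing uniformizers at the cusps, and one
can regularize the integrals by means of the mixed modular symbols of Emmanuel
Lecouturier \cite{Lecouturier}. The main theorem relating these symbols to
$J^{\#}$, namely \cite[Theorem 1.4]{Lecouturier}, compares the two procedures. In
this note we obtain the comparison by writing down, for each cusp, a divisor on
$Y$ which represents both.

\subsection{The two lifts of a cuspidal divisor}
Let $N$ be the level of $\Gamma$ if $\Gamma$ is a congruence subgroup, and any
common multiple of the $e_c$ otherwise. The kernel of the projection from
$J^{\#}(\CC)$ to the Jacobian of $X$ is $(\CC^{\times})^{\mathcal{C}}/\CC^{\times}$.
Let $J^{\natural}$ be the quotient of $J^{\#}$ by the image of
$\mu_N^{\mathcal{C}}$. The two procedures give homomorphisms
$$\dalg,\ \dan:\ZZ[\mathcal{C}]^0\rightarrow J^{\natural}(\CC)$$
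on the group of degree zero cuspidal divisors; their definitions are recalled in
\S\ref{lifts}. For a congruence subgroup whose cuspidal divisor class group has
order $n$, \cite[Theorem 1.4]{Lecouturier} makes three assertions.
\begin{itemize}
\item[(A)] The maps $n^2\cdot\dalg$ and $n^2\cdot\dan$ are equal.
\item[(B)] The values of $\dan$ are rational over $\QQ(\zeta_N,\zeta_{n^2})$.
\item[(C)] If $N$ is odd, $\mathrm{diag}(-1,1)$ normalizes $\Gamma$ and every cusp
is real, then $\dan-\dalg$ takes values in the image of $\{\pm1\}^{\mathcal{C}}$.
\end{itemize}

\subsection{The exact comparison}
Our main result computes the difference of the two maps.

\begin{thm}\label{main}
Let $\Gamma$ be any finite index subgroup of $\SL_2(\ZZ)$.
\begin{enumerate}
\item\label{main_i} For every $D=\sum_c n_c\cdot(c)\in\ZZ[\mathcal{C}]^0$, the
element $\dan(D)-\dalg(D)$ is the image of $((-1)^{n_c})_{c\in\mathcal{C}}$ in
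$J^{\natural}(\CC)$.
\item\label{main_ii} For an integer $m$, the equality $m\cdot\dalg=m\cdot\dan$
holds if and only if $mN$ is even or $X$ has at most two cusps.
\item\label{main_iii} If $\Gamma$ is a congruence subgroup, the values of $\dan$
are rational over $\QQ(\zeta_N)$.
\end{enumerate}
\end{thm}

Point (\ref{main_i}) gives (C) with none of its hypotheses, as was asked for at
the end of \cite[\S 3.1.3]{Lecouturier}. Point (\ref{main_iii}) gives (B) with
$\zeta_{n^2}$ removed. Point (\ref{main_ii}) gives (A), even with $n$ in place of
$n^2$, unless $nN$ is odd and there are at least three cusps. \emph{In that
remaining case \textup{(A)} is false}, and (\ref{main_i}) is its correct
replacement. This happens for $\Gamma(3)$ and $\Gamma_1(5)$, where $X$ has genus
zero and four cusps. In \S\ref{check} we confirm these counterexamples by a
separate computation. All our references to \cite{Lecouturier} are to the arXiv
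version of July 2019; we have not compared it with the journal version.

\subsection{The case $\Gamma=\Gamma_0(p)$}
For $p$ prime, the two maps have natural lifts $\delta^{\#,\mathrm{alg}}$ and
$\delta^{\#,\mathrm{an}}$ to $J^{\#}(\CC)$, recalled in \S\ref{X0p}. The first is
the generalized cuspidal $1$-motive, and the second is defined by the linear form
$f\mapsto -L(f,1)$. They agree up to a sign by
\cite[Theorem 1.5 (3)]{Lecouturier}. Our argument determines that sign.

\begin{thm}\label{main_p}
For $\Gamma=\Gamma_0(p)$, we have
$\delta^{\#,\mathrm{alg}}=\delta^{\#,\mathrm{an}}$.
\end{thm}

\subsection{Relation with earlier work}
The only earlier proof of the comparison that we know is the one in
\cite[\S 3.1.3]{Lecouturier}. It uses the Manin--Drinfeld theorem to pass to the
toric part of $J^{\#}$, evaluates both lifts against modular units, and applies
Weil reciprocity twice. A further argument with complex conjugation gives (C).
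None of these steps is needed here. Besides the two descriptions of $J^{\#}$
required to define the lifts, we use only the approximation theorem for valuations
and, for (\ref{main_iii}), the usual model of $X$ over $\QQ(\zeta_N)$.

The trace argument is borrowed from the classical proof of the easy half of Abel's
theorem (see \cite[\S 20]{Forster} and \cite[Chapter III]{Serre}). What we add is
to let one point of the moving fibre run into a cusp. The regularized periods are
due to Glenn Stevens \cite{Stevens}, and we read them as integrals to the
tangential base points of Pierre Deligne \cite[\S 15]{Deligne}; similar limits are
used in \cite{BJS} to compute heights. Uniformizers at cusps were used to describe
points of generalized Jacobians in \cite{BruinierLi} and \cite{YamazakiYang}.

\section{Periods of mixed modular symbols}\label{periods}

The map $f\mapsto\omega_f=2i\pi f(z)dz$ identifies $M_2(\Gamma)$ with the space of
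differentials on $X$ which are holomorphic on $Y$ and have at most simple poles at
the cusps. Put $V=\Hom_{\CC}(M_2(\Gamma),\CC)$, and let $r_c\in V$ be the linear
form $f\mapsto\Res_c\omega_f$. If $g\in\SL_2(\ZZ)$ and $c=\Gamma g\infty$, then
$$q_g(z)=\exp\big(2i\pi\, g^{-1}(z)/e_c\big)$$
induces a local coordinate on $X$ at $c$, and $r_c(f)=e_c\cdot a_0(f|g)$, where
$a_0$ is the constant Fourier coefficient.

Fix $z_0$ in the upper half-plane, and define $I(z)\in V$ and $R(g)\in V$ by
$I(z)(f)=\int_{z_0}^{z}\omega_f$ and
\begin{equation}\label{def_R}
R(g)(f)=\int_{z_0}^{g(z_0)}\omega_f-2i\pi z_0\cdot a_0(f|g)
+2i\pi\int_{z_0}^{i\infty}\big((f|g)(w)-a_0(f|g)\big)\,dw .
\end{equation}
Stevens' cocycle \cite[Definition 2.3.1]{Stevens}, in the normalization of
\cite[\S 2.1]{Lecouturier}, is by definition $\mathcal{S}(g)=R(g)-R(1)$. The mixed
modular symbol $\{g,g'\}$ has boundary $(\Gamma g'\infty)-(\Gamma g\infty)$ and
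period $\mathcal{S}(g')-\mathcal{S}(g)$. We need nothing else about these symbols.

Cutting the path from $z_0$ to $g(z)$ at $g(z_0)$ gives
$$I(g(z))(f)=R(g)(f)+2i\pi z\cdot a_0(f|g)
-2i\pi\int_{z}^{i\infty}\big((f|g)(w)-a_0(f|g)\big)\,dw .$$
The last integrand decays exponentially, so
\begin{equation}\label{asymptotic}
I(g(z))=R(g)+\frac{2i\pi z}{e_c}\cdot r_c+o(1)
\qquad\text{as }\operatorname{Im}(z)\rightarrow+\infty .
\end{equation}

\section{Comparison in the generalized Jacobian}

\subsection{The two lifts and their difference}\label{lifts}

\subsubsection{The algebraic lift}
Let $K=\CC(X)$, let $K_c$ be its completion at a cusp $c$, and let
$U_c\subset K_c^{\times}$ be the group of units with value $1$ at $c$. We write
$[u]_c$ for the class of $u$ in $K_c^{\times}/U_c$, with additive notation, and we
say that $u\sim v$ at $c$ if $[u]_c=[v]_c$. The approximation theorem says that
$K$ is dense in $\prod_c K_c$. In particular, the classes $[h]_c$ of a function
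$h\in K^{\times}$ can be prescribed arbitrarily.

Let $\mathcal{P}$ be the quotient of $\Div(Y)\oplus\bigoplus_c K_c^{\times}/U_c$
by the relations
\begin{equation}\label{relation}
\mathrm{div}_Y(h)+\sum_{c\in\mathcal{C}}[h]_c=0\qquad(h\in K^{\times}),
\end{equation}
and give $[u]_c$ the degree $\ord_c(u)$. By approximation, the degree zero part of
$\mathcal{P}$ is the quotient of $\Div^0(Y)$ by the divisors of functions equal to
$1$ on $\mathcal{C}$, which is $J^{\#}(\CC)$ (see \cite[\S 2.2]{YamazakiYang}).
The image of $(\lambda_c)_c\in(\CC^{\times})^{\mathcal{C}}$ in $J^{\#}(\CC)$ is
$\sum_c[\lambda_c]_c$. It vanishes exactly when all the $\lambda_c$ are equal,
because a function without zeros or poles is constant.

For each cusp $c$, choose $g_c\in\SL_2(\ZZ)$ with $c=\Gamma g_c\infty$. For
$D=\sum_c n_c\cdot(c)$ of degree zero, one defines
$$\dalg(D)=\text{the image of }\sum_c n_c\cdot[q_{g_c}]_c
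\text{ in }J^{\natural}(\CC).$$
(The uniformizer used in \cite[\S 3.1.1]{Lecouturier} is, in our notation,
$j(g_c^{-1}(z)/e_c)^{-1}\sim q_{g_c}$.) Another choice of $g_c$ multiplies
$q_{g_c}$ by an element of $\mu_{e_c}\subset\mu_N$, and so gives the same map.

\subsubsection{The analytic lift}
Let $\Lambda\subset V$ be the group of periods of $H_1(Y,\ZZ)$. The map $I$
induces a continuous map $Y\rightarrow V/\Lambda$, which we extend additively to
$\AJ:\Div(Y)\rightarrow V/\Lambda$. By the Abel--Jacobi theorem for generalized
Jacobians \cite[Chapter V, no.~19]{Serre}, the group $\Lambda$ is discrete and the
restriction of $\AJ$ to $\Div^0(Y)$ induces an isomorphism
$J^{\#}(\CC)\xrightarrow{\sim}V/\Lambda$. Write $\AJ^{-1}$ for its inverse.

The mixed modular symbol $\sum_c n_c\cdot\{1,g_c\}$ has boundary $D$, and its
period defines the analytic lift \cite[\S 3.1.2]{Lecouturier}:
$$\dan(D)=\text{the image of }\AJ^{-1}\Big(\sum_c n_c\cdot\mathcal{S}(g_c)\Big)
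\text{ in }J^{\natural}(\CC).$$
We shall prove Theorem \ref{main} (\ref{main_i}) for an arbitrary choice of the
$g_c$, which also shows that $\dan$ does not depend on this choice.

\subsubsection{A divisor representing both lifts}
Let $g\in\SL_2(\ZZ)$ and $c=\Gamma g\infty$. By approximation, choose $t\in K$
such that
\begin{equation}\label{choice_t}
t\sim q_g\text{ at }c,\qquad t\text{ has a pole at every other cusp.}
\end{equation}
For $x\in\CC$, let $t^*(x)$ be the fibre of $t:X\rightarrow\mathbf{P}^1$ over $x$,
counted with multiplicities. The divisors $E=t^*(0)-(c)$ and $t^*(x)$, for
$x\neq0$, are supported on $Y$. Hence
$$D_g=t^*(1)-E$$
is a divisor of degree one on $Y$.

\begin{prop}\label{key}
\begin{enumerate}
\item\label{key_alg} The class of $D_g$ in $\mathcal{P}$ is $[-q_g]_c$.
\item\label{key_an} We have $\AJ(D_g)=R(g)$ in $V/\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
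Proof of (\ref{key_alg}). The function $h=t/(t-1)$ satisfies $h\sim-q_g$ at $c$,
takes the value $1$ at the other cusps, and has divisor $-D_g$ on $Y$. Now apply
(\ref{relation}).

Proof of (\ref{key_an}). For $f\in M_2(\Gamma)$, let $t_*\omega_f$ be the trace of
$\omega_f$, that is, the sum of its pullbacks by the local inverses of $t$. Near
any point of $X$ there are coordinates in which $t$ is $w\mapsto s=w^m$, and the
$m$ sheets through that point send $\sum_{k\geq0}b_kw^k\,dw/w$ to
$\sum_{k\geq0}b_{mk}s^k\,ds/s$. So $t_*\omega_f$ is holomorphic outside
$t(\mathcal{C})\subset\{0,\infty\}$ and has at most simple poles. Its residue at
$0$ is $r_c(f)$, since $c$ is the only cusp over $0$. There is only one such
differential on $\mathbf{P}^1$:
$$t_*\omega_f=r_c(f)\cdot\frac{dx}{x}.$$
For $0<x<1$, the inverse image of the segment from $1$ to $x$ is a $1$-chain in
$Y$ with boundary $t^*(x)-t^*(1)$. The integral of $\omega_f$ over this chain is
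$\int_1^x t_*\omega_f$. Therefore
\begin{equation}\label{abel}
\AJ(t^*(x))-\AJ(t^*(1))=\log(x)\cdot r_c .
\end{equation}

Let $x$ tend to $0$. As $t$ has a simple zero at $c$, we can write
$t^*(x)=(P_x)+E_x$, where $P_x$ tends to $c$ and the points of $E_x$ tend to those
of $E$. Then (\ref{abel}) becomes
$$\AJ(P_x)-\log(x)\cdot r_c=\AJ(t^*(1)-E_x).$$
The right side tends to $\AJ(D_g)$. Since $t\sim q_g$ at $c$, the point $P_x$ is
the image of some $g(z_x)$ with $2i\pi z_x/e_c=\log(x)+o(1)$. By
(\ref{asymptotic}), the left side tends to $R(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proof of (\ref{main_i}). Since $\sum_c n_c=0$, we have
$\sum_c n_c\cdot\mathcal{S}(g_c)=\sum_c n_c\cdot R(g_c)$. Proposition \ref{key}
then gives, in $J^{\#}(\CC)$,
\begin{equation}\label{exact}
\AJ^{-1}\Big(\sum_c n_c\cdot\mathcal{S}(g_c)\Big)
=\sum_c n_c\cdot D_{g_c}
=\sum_c n_c\cdot[q_{g_c}]_c+\sum_c[(-1)^{n_c}]_c .
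\end{equation}
Project this equality to $J^{\natural}(\CC)$.

Proof of (\ref{main_ii}). By (\ref{main_i}), the equality holds at $D$ if and only
if the signs $(-1)^{mn_c}$ all lie in one coset of $\mu_N$. This is so if $m$ or
$N$ is even. It is also so if there are at most two cusps, as the $n_c$ then have
the same parity. If $mN$ is odd and $c,c',c''$ are distinct cusps, it fails for
$D=(c)-(c')$: the signs at $c$ and $c''$ are opposite, and $-1\notin\mu_N$.

Proof of (\ref{main_iii}). Put $F=\QQ(\zeta_N)$. The field of modular functions of
level $N$ with Fourier coefficients in $F$ is stable under $\SL_2(\ZZ)$
\cite[Theorem 6.6 and Proposition 6.9]{Shimura}, and its subfield fixed by
$\Gamma$ is the function field $F(X)$ of the usual model of $X$ over $F$. Thus
every element of $F(X)$ has its expansion at $c=\Gamma g\infty$ in $F((q_g))$. It
follows that $c$ is $F$-rational, and that $F(X)$ contains a function $\sim q_g$
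at $c$. By approximation in $F(X)$, we may take $t\in F(X)$ in (\ref{choice_t}).
The divisor $\sum_c n_c\cdot D_{g_c}$ in (\ref{exact}) is then rational over $F$.
\end{proof}

\subsection{A direct check of the sign}\label{check}
Because Theorem \ref{main} contradicts (A) in some cases, we verify the simplest
of them without Proposition \ref{key}. Suppose that $N$ is odd and that $X$ has
genus zero and at least three cusps, as for $\Gamma(3)$ or $\Gamma_1(5)$. Then
$n=1$. Choose a coordinate $x$ on $X$ for which $0$, $\infty$ and $1$ are cusps.
Let $D=(0)-(\infty)$ in this coordinate, and define $b\in\CC^{\times}$ by
$q_{g_{\infty}}\sim b/x$ at $x=\infty$.

Let $f$ be the modular form with $\omega_f=d\log(1-x)$. Its periods lie in
$2i\pi\ZZ$, so $\exp(\AJ(\cdot)(f))$ is a character of $J^{\#}(\CC)$. It induces a
homomorphism $\chi:J^{\natural}(\CC)\rightarrow\CC^{\times}/\mu_N$. The residues
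of $\omega_f$ at $0$ and $\infty$ are $0$ and $-1$, so (\ref{asymptotic}) gives
$$\chi(\dan(D))=\frac{(1-x)|_{x=0}}{\big((1-x)\,q_{g_{\infty}}\big)|_{x=\infty}}
=-\frac1b .$$
Next take $h\in K$ with $h\sim q_{g_0}$ at $0$, with $h\sim x/b$ at $\infty$, and
with value $1$ at the other cusps. Then $h=b^{-1}x\prod_k(x-x_k)^{m_k}$ with
$x_k\in Y$. By (\ref{relation}), $\dalg(D)$ is the class of
$-\sum_k m_k\cdot(x_k)$, so
$$\chi(\dalg(D))=\prod_k(1-x_k)^{-m_k}=\frac{1}{b\cdot h(1)}=\frac1b .$$
As $-1\notin\mu_N$, the two lifts are different.

\begin{rem}
The sign is that of the tame symbol. For modular units $u$ and $v$, Weil
reciprocity reads
$$\prod_{c\in\mathcal{C}}(-1)^{\ord_c(u)\ord_c(v)}\cdot
\frac{u^{\ord_c(v)}}{v^{\ord_c(u)}}(c)=1 .$$
The powers of $-1$ are missing from the second application of this law in
\cite[\S 3.1.3]{Lecouturier}, which accounts for the discrepancy with (A).
\end{rem}

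\subsection{Application to $X_0(p)$}\label{X0p}
Let $\Gamma=\Gamma_0(p)$, with its two cusps $\infty$ and $0$ of widths $1$ and
$p$, and put $w_p(z)=-1/(pz)$. The maps of \cite[\S 3.2.1]{Lecouturier} are given
on the generator $D=(\infty)-(0)$ by
$$\delta^{\#,\mathrm{alg}}(D)=[j^{-1}]_{\infty}-[(j\circ w_p)^{-1}]_0,\qquad
\delta^{\#,\mathrm{an}}(D)=\AJ^{-1}\big(f\mapsto-L(f,1)\big).$$

\begin{proof}[Proof of Theorem \ref{main_p}]
Take $g_{\infty}=1$ and
$g_0=S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
$q_1\sim j^{-1}$ at $\infty$ and $q_S=\exp(2i\pi w_p)\sim(j\circ w_p)^{-1}$ at
$0$. We recall why $\mathcal{S}(S)(f)=L(f,1)$, a formula of Stevens
\cite[\S 2.3]{Stevens}. Put $a=a_0(f)$ and $a'=a_0(f|S)$. For
$\operatorname{Re}(s)>2$, cutting the Mellin transform at $y=1$ gives
$$\int_0^{\infty}(f(iy)-a)\,y^{s-1}dy
=\int_1^{\infty}\Big((f(iy)-a)\,y^{s-1}-((f|S)(iy)-a')\,y^{1-s}\Big)dy
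-\frac{a}{s}+\frac{a'}{2-s}.$$
At $s=1$, the continuation of the left side is $L(f,1)/2\pi$. The right side is
$\mathcal{S}(S)(f)/2\pi$, by (\ref{def_R}) with $z_0=i$. Thus (\ref{exact}) reads
$$\delta^{\#,\mathrm{an}}(D)=\delta^{\#,\mathrm{alg}}(D)+[-1]_{\infty}+[-1]_0 ,$$
and $[-1]_{\infty}+[-1]_0=0$ by (\ref{relation}) for the constant function $-1$.
\end{proof}

\end{document}
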